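# The left tail of the 1D KPZ equation with Brownian initial condition, up to a polynomial factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the left tail of the Kardar–Parisi–Zhang (KPZ) equation started from a two-sided Brownian motion with drift $w\ge0$, including the stationary case $w=0$. We determine $\mathbb P(H\le -s)$ up to a factor $s^{O(1)}$, uniformly for $t\ge t_0$ and $s\ge t^{1/3}$. At fixed time this proves the law $\frac{4}{15\pi}s^{5/2}/\sqrt t$ and gives every correction that grows as a power of $s$. At large time it gives the terms of order $t^2$, $t\log t$ and $t$. The method is an exact identity that turns a deformation of the Airy kernel into a linear statistic of a determinantal process in momentum space.

## 1. Introduction and main results

We consider the Cole–Hopf solution of
$$\partial_t h=\partial_x^2h+(\partial_xh)^2+\sqrt2\,\xi ,$$
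where $\xi$ is space-time white noise. We write $H_{\rm dr}$ and $H_w$ for the shifted height $h(t,0)+t/12$ with, respectively, the droplet initial condition and $h(0,x)=B(x)-w|x|$. Here $B$ is a standard two-sided Brownian motion.

Krajenbrink and Le Doussal [1] argued that in both cases $-\log\mathbb P(H\le-s)\simeq\frac4{15\pi}s^{5/2}/\sqrt t$ for large $s$. The droplet case is now well understood. Its large time rate function,
$$\Phi(z)=\frac4{15\pi^6}\left[(1+\pi^2z)^{5/2}-1\right]-\frac{2z}{3\pi^4}-\frac{z^2}{2\pi^2},\qquad z=s/t,$$
was predicted in [2] and proved in [3], after the bounds of [4]. Riemann–Hilbert methods then gave the logarithm of its generating function up to $O(1)$ [5,6].

Less is known in the Brownian case, whose kernel is deformed by a ratio of Gamma functions and is not covered by [5,6]. The short time limit, with its subleading terms, was studied in [7,8]. At finite time, Corwin and Ghosal [9] proved an upper bound on the probability with the expected leading exponents. Recent work on other initial conditions [10] also concerns the leading order. Here we give matching upper and lower bounds for the Brownian case, with only a logarithmic error in the exponent.

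Write $\langle f,g\rangle=\frac1{2\pi}\int_{\mathbb R}fg\,dk$. For $z>0$ set
$$c=\frac{\sqrt{1+\pi^2z}-1}{\pi},\qquad b=\sqrt{c^2+c/\pi},\qquad J(u)=u+\frac1{2\pi}\log\frac{u+c}{u-c},\qquad a=J(b).$$
Then $z=c^2+2c/\pi$, $\Phi'(z)=\frac{2c^3}{3\pi}+\frac{c^2}{\pi^2}$ and $\Phi''(z)=c/\pi$. For $|k|<a$, the equation $J(u)=k$ has a unique solution $u(k)$ in the upper half-plane (Appendix II). Define
$$\varphi_z(k)=2\,\mathrm{Im}\left(b^2u-\tfrac13u^3\right)\ \text{ for }|k|<a,\qquad \varphi_z(k)=0\ \text{ otherwise},$$
and $\varphi_0=0$. With $\psi=\Gamma'/\Gamma$, put
$$\Psi_w(z)=\langle\varphi_z,2\,\mathrm{Re}\,\psi(w+ik)\rangle\quad(w>0),\qquad \Psi_0(z)=\langle\varphi_z,2\,\mathrm{Re}\,\psi(1+ik)\rangle-\varphi_z(0),$$
$$q_w(z)=-t^2\Phi(z)+t\Psi_w(z)-t\Phi'(z)\log(1+z)-\kappa\sqrt z,\qquad \kappa=\frac\pi6+\frac4\pi .$$

**Theorem.** *Fix $t_0,w_0>0$. Uniformly for $t\ge t_0$, $0\le w\le w_0$ and $s\ge\max(s_0,t^{1/3})$, where $s_0=s_0(t_0,w_0)$,*
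$$\log\mathbb P(H_w\le-s)=\min_{z\ge0}\left\{q_w(z)+2\sqrt{1+z}\;e^{(tz-s)/2}\right\}+O(\log s).\tag{1}$$

The minimum can be expanded in the two regimes of [1]. In both, let $z=s/t$ and $n=t\Phi'(z)$.

**(i) Large time.** For fixed $z>0$ and $t\to\infty$,
$$-\log\mathbb P(H_w\le-tz)=t^2\Phi(z)+2n\log\frac ne-t\Psi_w(z)+O(\log^2t).\tag{2}$$

**(ii) Fixed time.** For fixed $t>0$ and $s\to\infty$,
$$\begin{aligned}-\log\mathbb P(H_w\le-s)={}&t^2\Phi(z)+2n\log\frac n{ec}+t\Big(\frac{16c^3}{9\pi}+\frac{3c^2}{\pi^2}\Big)-\Big(w-\frac14\Big)s\\&+\frac{2c}\pi\Big[\log^2\frac{en}c+1+\frac{\pi^2}{12}+t\Big(w^2-\frac1{12}\Big)\Big]+O(\log^2s).\end{aligned}\tag{3}$$
The first terms of (3) are
$$\frac4{15\pi}\frac{s^{5/2}}{\sqrt t}-\frac{s^2}{2\pi^2}+\frac4{3\pi}\frac{s^{3/2}}{\sqrt t}\Big(\log\frac{2s}{3\pi}+\frac13+\frac t{2\pi^2}\Big)+O(s\log s).$$

Section 2 states the known results that we use. Section 3 derives the exact identity, and Section 4 draws three bounds from it. Section 5 estimates the deformed determinant, and Section 6 deduces (1). Trace estimates, the calculation of $\varphi_z$ and the expansions (2)–(3) are in the Appendices. Constants may depend on $t_0$ and $w_0$, and $\|\cdot\|$ is the $L^2$ norm.

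## 2. Recall of exact results

On $L^2(\mathbb R)$ let $p=-i\partial_x$, with spectral variable $k$, and let
$$P=\mathbf 1_{x<0},\qquad \sigma=\frac1{1+e^{-x}},\qquad A=1-\sigma .$$
A *dispersion relation* is a smooth real function $\Omega(k)$ such that $\Omega\ge\epsilon k^2-C$ for some $\epsilon>0$, and $|\Omega^{(j)}|\le C_j(1+k^2)$ for all $j\ge0$. With $\theta'=\Omega$, define
$$U=e^{i\theta(p)},\qquad K=UPU^*,\qquad Q[\Omega]=\det(1-\sigma K).$$
By Appendix I, $\sigma K$ is trace class, and $Q$ is continuous under locally uniform convergence of $\Omega$ with uniform constants. On $\mathrm{Ran}\,K$, the operator $T=KAK$ is injective and $1-T$ is trace class. Hence $T$ is invertible and $0<Q[\Omega]=\det T\le1$.

For $\Omega=tk^2-s$, the projection $K$ is the shifted and rescaled Airy kernel. Adding $2\,\mathrm{Re}\,\psi(w+ik)$ to $\Omega$ multiplies $U$ by $\Gamma(w+ip)/\Gamma(w-ip)$, which gives the deformed Airy kernel. The exact formulas of [11] and [12], in the form recalled in [1, Section 2], therefore read
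$$\mathbb E\exp(-e^{H_{\rm dr}+s})=Q[tk^2-s],\tag{4}$$
$$Q_w(s):=\mathbb E\exp(-e^{H_w+s}/\gamma_{2w})=Q[tk^2-s+2\,\mathrm{Re}\,\psi(w+ik)],\qquad w>0.\tag{5}$$
Here $\gamma_\alpha$ denotes an independent Gamma variable of shape $\alpha$.

Our only asymptotic input concerns the droplet. By [6, Theorem 2.1], uniformly for $t\ge t_0$ and $z\ge t^{-2/3}$,
$$-\log Q[t(k^2-z)]=t^2\Phi(z)+\tfrac16(1+\pi c)+\tfrac1{24}\log(1+\pi c)+\tfrac18\log(\pi c)+\tfrac1{12}\log t+O(1).$$
Since (4) is decreasing in $s$, it follows that for all $z\ge0$
$$-\log Q[t(k^2-z)]=t^2\Phi(z)+\tfrac\pi6\sqrt z+O(\log(2+t+z)).\tag{6}$$

## 3. A determinantal process in momentum space

Let $\check v(x)=\frac1{2\pi}\int v(k)e^{ikx}dk$. Define the operator $M$ on functions of $k$ by
$$(Mv)^{\vee}=m\check v,\qquad m(x)=\frac{|x|}{1-e^{-|x|}},\qquad 1\le m\le1+|x|.$$
The operator $M-1$ is a bounded Fourier multiplier applied to $v'$. This defines $Mv$ whenever $v'\in L^2$, and $\|(M-1)v\|\le\|v'\|$. Binet's formula
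$$\psi(\zeta)-\log\zeta=\int_0^\infty\Big(\frac1x-\frac1{1-e^{-x}}\Big)e^{-\zeta x}dx$$
gives
$$M\log(w^2+k^2)=2\,\mathrm{Re}\,\psi(w+ik).\tag{7}$$

Put $R=KT^{-1}K$ and $\mathcal K_\Omega=A-ARA$. Equivalently,
$$(f,\mathcal K_\Omega f)=\min_{g\in\mathrm{Ran}\,K}\big(f-g,A(f-g)\big).\tag{8}$$
Thus $0\le\mathcal K_\Omega\le1$ and $K\mathcal K_\Omega=0$. The operators $AK-K$, $RA-K$ and $ARA-K$ are trace class, because $\sigma K$ is. Appendix I shows that for a Schwartz function $v=v(p)$, the operator $v(A-K)$ is trace class, with
$$\mathrm{Tr}\,v(A-K)=\langle v,\Omega\rangle.\tag{9}$$
Hence $v\mathcal K_\Omega$ is trace class. By the Macchi–Soshnikov theorem [13], $\mathcal K_\Omega$ is the kernel of a determinantal process $\{k_j\}$ in momentum space. We denote its expectation by $\mathbb E_\Omega$.

**Proposition 1.** *For every dispersion relation $\Omega$ and every real Schwartz function $v$,*
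$$\frac{Q[\Omega+Mv]}{Q[\Omega]}=e^{-\langle v,\Omega\rangle-\frac12\langle v,Mv\rangle}\det\big(1+(e^v-1)\mathcal K_\Omega\big).\tag{10}$$
*For compactly supported $v$, the last factor equals $\mathbb E_\Omega\, e^{\sum_jv(k_j)}$.*

This is an analogue of the Geronimo–Case–Borodin–Okounkov formula [14]. Its form is suggested by the torus integrals for Hall–Littlewood polynomials [15], but the proof is direct.

*Proof.* Let $\eta'=Mv$. Then $\eta$ is bounded, since $Mv=O(k^{-2})$. Let $g=g(p)$ be convolution by $\check v\,\mathbf 1_{x>0}$. Then $g+g^*=v$. Moreover $g$ preserves $\mathrm{Ran}(1-P)$, and therefore $\mathrm{Ran}(1-K)$.

The operator $-i[\eta(p),A]$ has kernel
$$\check v(x-y)\,m(x-y)\frac{A(y)-A(x)}{x-y}=\check v(x-y)\big[A(\min(x,y))-A(x)A(y)\big].$$
Hence $A_\epsilon=e^{-i\epsilon\eta}Ae^{i\epsilon\eta}$ satisfies
$$\dot A_\epsilon=gA_\epsilon+A_\epsilon g^*-A_\epsilon vA_\epsilon.\tag{11}$$
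Keep $K$ fixed and define $T_\epsilon,R_\epsilon,\mathcal K_\epsilon$ from $A_\epsilon$. Then $Q[\Omega+\epsilon Mv]=\det T_\epsilon$, and $T_\epsilon$ is $C^1$ in trace norm by Appendix I.

With $g_K=KgK=Kg$, equation (11) gives
$$T_\epsilon^{-1}\dot T_\epsilon=T_\epsilon^{-1}[g_K,T_\epsilon]+KvK-R_\epsilon A_\epsilon vA_\epsilon K .$$
The first term has zero trace, since $T_\epsilon-1$ is trace class. In the remaining difference, $R_\epsilon A_\epsilon$ and $A_\epsilon K$ differ from $K$ by trace class operators, so we may use cyclicity. With (9), this gives
$$\partial_\epsilon\log\det T_\epsilon=\mathrm{Tr}\,v(K-A_\epsilon R_\epsilon A_\epsilon)=\mathrm{Tr}\,v\mathcal K_\epsilon-\langle v,\Omega+\epsilon Mv\rangle.\tag{12}$$

Next, $\dot{\mathcal K}_\epsilon=(1-A_\epsilon R_\epsilon)\dot A_\epsilon(1-R_\epsilon A_\epsilon)$. Since $g$ preserves $\mathrm{Ran}(1-K)$, we have $R_\epsilon g\mathcal K_\epsilon=0$. So (11) yields the Riccati equation
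$$\dot{\mathcal K}_\epsilon=g\mathcal K_\epsilon+\mathcal K_\epsilon g^*-\mathcal K_\epsilon v\mathcal K_\epsilon .$$
With $\alpha_\epsilon=e^{\epsilon v}-1$, its unique solution is
$$\mathcal K_\epsilon=e^{\epsilon g}\,\mathcal K_0(1+\alpha_\epsilon\mathcal K_0)^{-1}e^{\epsilon g^*}.$$
The inverse exists because $0\le\mathcal K_0\le1$ and $\inf\alpha_\epsilon>-1$. Therefore $\mathrm{Tr}\,v\mathcal K_\epsilon=\partial_\epsilon\log\det(1+\alpha_\epsilon\mathcal K_0)$. Integrating (12) over $[0,1]$ gives (10). ∎

## 4. Exact bounds

### 4.1 Monotonicity

Let $S(k)=\frac\pi2\cosh^{-2}(\pi k)$. This is a probability density with variance $1/12$.

**Lemma 2.** *Let $0\le W\le C(1+k^2)$, and let $v\ge0$ be Schwartz. Then*
$$0\le\log Q[\Omega+S*W]-\log Q[\Omega]\le\langle v,S*W\rangle-\log Q[\Omega+Mv].$$

*Proof.* By continuity, we may assume that $W$ has compact support. Take $\eta=\frac12\tanh(\pi\,\cdot)*W$, so that $\eta'=S*W$. In momentum space, $A$ has kernel $i/(2\sinh\pi(k-k'+i0))$. Hence $-i[\eta,A]$ has kernel
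$$\frac{\eta(k)-\eta(k')}{2\sinh\pi(k-k')}=\frac14\int\frac{W(q)\,dq}{\cosh\pi(k-q)\,\cosh\pi(k'-q)} ,$$
which is positive semidefinite. This is the positive commutator of Howland and Kato [16]. It follows that $e^{-i\eta}Ae^{i\eta}\ge A$, which gives the first inequality.

By (8), we also have $e^{-i\eta}\mathcal K_{\Omega+S*W}e^{i\eta}\ge\mathcal K_\Omega$. Since $v\ge0$, the determinant in (10) is at least as large at $\Omega+S*W$ as at $\Omega$. Write (10) at both points and use $Q[\Omega+S*W+Mv]\le1$. This gives the second inequality. ∎

### 4.2 An obstacle problem

For $v\ge0$, equation (10) and $Q\le1$ give $\log Q[\Omega]\le\langle v,\Omega\rangle+\frac12\langle v,Mv\rangle$. Optimizing over $v\ge0$ is an obstacle problem. Appendix II solves it for the droplet.

**Lemma 3.** *The function $\varphi_z$ is $C^1$ and has the following properties.*

*(a) One has $0\le\varphi_z\le z$, $|\varphi_z'|\le2z$ and $0\le\partial_z\varphi_z\le1$. For $|k|\le c-1$, one has $\varphi_z\ge\frac12(c^2-k^2)$. The endpoint satisfies $c\le a\le\sqrt z+\frac1{2\pi}\log(4+4\pi\sqrt z)$.*

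*(b) The function $M\varphi_z+k^2-z$ vanishes for $|k|\le a$, and is at least $(|k|-a)^2$ for $|k|>a$.*

*(c) $\langle\varphi_z,1\rangle=\Phi'(z)$ and $\langle\varphi_z,z-k^2\rangle-\frac12\langle\varphi_z,M\varphi_z\rangle=\Phi(z)$.*

Fix $t$ and $z$, put $\phi=t\varphi_z$, and define the *deficit*
$$\Delta[\Omega]=\langle\phi,\Omega\rangle+\tfrac12\langle\phi,M\phi\rangle-\log Q[\Omega].$$
Apply (10) to mollifications of $\phi$, and use $Q\le1$ and Fatou's lemma. We obtain
$$1\le\mathbb E_\Omega\,e^{\sum_j\phi(k_j)}\le e^{\Delta[\Omega]}.\tag{13}$$
In particular, $\Delta[\Omega]\ge0$ for every dispersion relation $\Omega$.

### 4.3 Stability of the deficit

**Lemma 4.** *Suppose that $f$ is real and that $f$ and all its derivatives lie in $L^2$. Put $\|f\|_*^2=\langle f,M^{-1}f\rangle\le\|f\|^2$. Then*
$$\Big|\sqrt{\Delta[\Omega+f]}-\sqrt{\Delta[\Omega]}\Big|\le\|f\|_* .$$

*Proof.* By approximation in Sobolev norms, we may assume $f=Mv$ with $v\in C_c^\infty$. Let $D(\epsilon)=\Delta[\Omega+\epsilon f]\ge0$. The function $\log\mathbb E_\Omega e^{\epsilon\sum v(k_j)}$ is convex in $\epsilon$, so (10) gives $D''\le\|f\|_*^2$. Hence, for all real $\delta$,
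$$0\le D(\epsilon+\delta)\le D(\epsilon)+\delta D'(\epsilon)+\tfrac12\delta^2\|f\|_*^2 .$$
This forces $D'^2\le2\|f\|_*^2D$. Integration gives the claim. ∎

## 5. Estimate of the deformed Fredholm determinant

**Proposition 5.** *Let $L=\log(2+t+z+1/w)$. Uniformly for $t\ge t_0$, $z\ge0$ and $0<w\le w_0$,*
$$\log Q_w\big(tz+\log(1+z)\big)=q_w(z)+O(L).$$

Put
$$r=\sqrt{1+z},\qquad \Omega_0=t(k^2-z),\qquad V=\log\frac{w^2+k^2}{r^2},$$
and note that $0<r-c\le1$. By (5) and (7), the determinant to estimate is $Q[\Omega_0+MV]$. By Lemma 3(c), the proposition is equivalent to
$$\Delta[\Omega_0+MV]=\kappa r+O(L),\tag{14}$$
while (6) states that
$$\Delta[\Omega_0]=\tfrac\pi6r+O(L).\tag{15}$$

Let $\ell=C_*L$, with $C_*$ a large constant chosen so that $\ell\ge w_0+2$, and let $\rho=r+\ell$. We split $MV$ into a part far from $[-a,a]$, a part inside it, and a small remainder.

We use two elementary estimates. First, $\|(M-S*)g\|\le C\|g'\|$ whenever $g'\in L^2$. Second, for $\lambda\ge w$, the function $v_\lambda=\log\frac{w^2+k^2}{\lambda^2+k^2}$ has $\check v_\lambda=(e^{-\lambda|x|}-e^{-w|x|})/|x|$. Therefore
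$$\|v_\lambda\|^2\le C\lambda,\qquad\langle v_\lambda,(M-1)v_\lambda\rangle\le2\log\frac{(w+\lambda)^2}{4w\lambda}.\tag{16}$$

### 5.1 Large momenta

Let $W$ vanish for $|k|<\rho$ and satisfy $0\le W\le2\log(w_0+|k|)$ elsewhere. We claim that, for $C_*$ large,
$$0\le\langle\phi,S*W\rangle\le1,\qquad\big|\Delta[\Omega_0+S*W]-\Delta[\Omega_0]\big|\le2.\tag{17}$$

Take $z_1=z+C_1L$, let $a_1$ be the corresponding endpoint, and put $v=t\,S*\varphi_{z_1}$. Since $S*k^2=k^2+\frac1{12}$,
$$\Omega_0+Mv=S*W_1,\qquad W_1=t\big(M\varphi_{z_1}+k^2-z-\tfrac1{12}\big).$$
Use Lemma 3(b) and the inequality $k^2\le(1+a_1^2)\big(1+(|k|-a_1)_+^2\big)$. They give
$$W_1\ge\tau k^2+\lambda,\qquad \tau=\frac{t_0}{1+a_1^2},\qquad \lambda=t_0(C_1L-2).$$
Now apply Lemma 2, equation (4) at time $\tau$, and the first moment $\mathbb Ee^{H_{\rm dr}}=e^{\tau/12}/\sqrt{4\pi\tau}$. For $C_1$ large,
$$Q[\Omega_0+Mv]\ge Q\big[\tau(k^2+\tfrac1{12})+\lambda\big]\ge1-\frac{e^{-\lambda}}{\sqrt{4\pi\tau}}\ge\frac12 .$$

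By Lemma 3(a), both $a$ and $a_1$ are at most $r+C_2L$. Both $S$ and $S*S$ are $O(e^{-\pi|k|})$. Hence $\langle\phi,S*W\rangle$ and $\langle v,S*W\rangle$ are at most $e^{C_3L-\ell}$, with $C_3$ independent of $C_*$. They are at most $1$ for $C_*$ large, and Lemma 2 gives (17).

### 5.2 The case $r\le4\ell$

Since $\Delta\ge0$ and $r=O(L)$, it suffices to prove $\Delta[\Omega_0+MV]=O(L)$. Put
$$\beta=\log(\rho^2/r^2),\qquad V_1=\log(1+k^2/\rho^2),\qquad W=\log(k^2/\rho^2)\,\mathbf 1_{|k|\ge\rho}.$$
Then
$$MV=\beta+S*W+f,\qquad f=Mv_\rho+(M-S*)V_1+S*(V_1-W).$$
We have $\|V_1'\|^2=O(1/\rho)$ and $\|V_1-W\|^2=O(\rho)$. Together with (16), this gives $\|f\|_*^2=O(L)$.

Extend $\Phi$ by zero to negative arguments. By (6), the monotonicity of (4), and $\Phi''\le r/\pi$ on $(-\infty,z]$,
$$\Delta[\Omega_0+\beta]\le t^2\Phi(z-\beta/t)-t^2\Phi(z)+t\beta\Phi'(z)+O(L)\le\frac{r\beta^2}{2\pi}+O(L).$$
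This is $O(L)$, because $r\beta^2\le C\rho$. Adding $S*W$ raises the deficit by at most $1$, by Lemma 2 and the first bound in (17). Adding $f$ keeps it $O(L)$, by Lemma 4. This proves (14) in this case.

### 5.3 The case $r>4\ell$

Choose a smooth cutoff $0\le\chi\le1$ with $|\chi'|\le2/\ell$, equal to $1$ for $|k|\le r-2\ell$ and supported in $I=[-r+\ell,r-\ell]$. Put
$$v=\chi V\le0,\qquad V_2=(1-\chi)V,\qquad W=V\,\mathbf 1_{|k|\ge\rho}.$$
Then
$$MV=S*W+Mv+f,\qquad f=(M-S*)V_2+S*(V_2-W).$$
On $r-2\ell\le|k|\le\rho$ we have $|V|\le C\ell/r$. Hence $\|V_2'\|^2\le C/r$ and
$$\|f\|^2\le C\big(1/r+\ell^3/r^2\big).\tag{18}$$

Let $\Omega_1=\Omega_0+S*W$. By (15) and (17), $\Delta[\Omega_1]=\frac\pi6r+O(L)$. In particular $\Delta[\Omega_1]\le Cr$, with $C$ independent of $C_*$. On $I$, Lemma 3(a) gives $\phi\ge\frac12t_0c(\ell-1)$. This exceeds $\Delta[\Omega_1]+1$ for $C_*$ large.

By (13), the process associated with $\Omega_1$ therefore has a point in $I$ with probability at most $e^{-1}$. Since $v\le0$ is supported in $I$,
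$$1-e^{-1}\le\mathbb E_{\Omega_1}e^{\sum v(k_j)}\le1 .$$
Proposition 1 now gives
$$\Delta[\Omega_1+Mv]=\Delta[\Omega_1]+\langle v,M\phi+\Omega_0\rangle+\langle v,S*W\rangle+\tfrac12\langle v,Mv\rangle+O(1).\tag{19}$$
The first bracket vanishes by Lemma 3(b). The second is $O(1)$, because the supports of $v$ and $W$ are $2\ell$ apart.

For the third bracket, we have
$$\|v\|^2=\int_{-r}^r\log^2(k^2/r^2)\,dk+O(L)=16r+O(L).$$
Write $v=v_r+\tilde v$, where $\tilde v=\log(1+k^2/r^2)-V_2$ satisfies $\|\tilde v\|^2\le Cr$ and $\|\tilde v'\|^2\le C/r$. Then $\langle\tilde v,(M-1)\tilde v\rangle\le\|\tilde v\|\,\|\tilde v'\|\le C$, and (16) gives $\langle v,(M-1)v\rangle=O(L)$. Thus $\frac12\langle v,Mv\rangle=4r/\pi+O(L)$, and (19) equals $\kappa r+O(L)$.

Finally, by Lemma 4 and (18), adding $f$ changes the deficit by $O(\sqrt r\,\|f\|+\|f\|^2)=O(L)$. This proves (14), and with it Proposition 5. ∎

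## 6. From the generating function to the distribution

Let $F_w(s)=\mathbb P(H_w\le-s)$ and $G=\log(\gamma_1\gamma_{2w})$. Equation (5) reads
$$Q_w(s)=\mathbb E\,F_w(s-G).\tag{20}$$
We invert this relation using log-concavity, a device used for a discrete model in [17].

### 6.1 Log-concavity

The function $F_w$ is log-concave. To see this, truncate the initial condition, mollify the noise, and replace the Feynman–Kac expectation by an average over finitely many independent paths. Given the paths, the resulting height has the form $\log\sum_ie^{X_i}$, with $(X_i)$ a Gaussian vector. This is a convex function of that vector, so its distribution function is log-concave by Prékopa's theorem [18].

For almost every infinite sequence of paths, these heights converge in probability to the mollified height, by the law of large numbers. The mollification [19] and the truncation can then be removed. Log-concavity is preserved under convergence in law.

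### 6.2 Drift not too small

For $y\ge-s$, let $z(y)$ solve $tz+\log(1+z)=s+y$, and put
$$\mathcal G_w(y)=q_w(z(y))+2e^{y/2}.$$
The minimum in (1) is $\min_y\mathcal G_w(y)$. Lemma 3(a) and the identity $2\,\mathrm{Re}\,\psi(w+ik)=2\,\mathrm{Re}\,\psi(1+w+ik)-\frac{2w}{w^2+k^2}$ give
$$|\Psi_w|\le C(1+z)^2,\qquad|\Psi_w-\Psi_0|\le C\sqrt w\,(1+z)^{3/2}.\tag{21}$$
Since $t\le s^3$, there is a fixed $N\ge3$ such that $|q_w(z)|\le(s+tz)^{N-2}$ for $s\ge s_0$. Put $Y=2N\log s$ and $w_*=s^{-2N-4}$.

The Theorem follows from two statements.

* **(A)** $\log F_w(s)\le\mathcal G_w(y)+C\log s$ for every $y\ge-s$.
* **(B)** $\log F_w(s)\ge\mathcal G_w(y)-C\log s$ for some $y\in[0,Y]$.

For $y>Y$, statement (A) is trivial, because $\mathcal G_w(y)\ge0$. Assume now $w\ge w_*$ and $y\le Y$. Then Proposition 5 applies with $L=O(\log s)$.

By (20), $Q_w(s+y)\ge F_w(s)\,\mathbb P(G\ge y)$. Also,
$$\mathbb P(G\ge y)\ge\mathbb P(\gamma_1\ge e^{y/2})\,\mathbb P(\gamma_{2w}\ge e^{y/2})\ge s^{-C}e^{-2e^{y/2}} .$$
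This proves (A).

For (B), we first need a crude bound. By (20) and Proposition 5,
$$F_w(s+1)\ge Q_w(s+1+Y)-\mathbb P(G>Y)\ge e^{-s^{N-1}}-Ce^{-s^N/2}\ge e^{-s^N}.\tag{22}$$
Let $\nu$ be the right derivative of the convex function $-\log F_w$ at $s$. By (22), $0\le\nu\le s^N$. Convexity gives $F_w(s')\le F_w(s)e^{-\nu(s'-s)}$ for all $s'$. Hence, by (20),
$$Q_w(s+y)\le F_w(s)\,e^{-\nu y}\,\frac{\Gamma(1+\nu)\Gamma(2w+\nu)}{\Gamma(2w)} .$$
Take $y=2\log\max(\nu,1)\in[0,Y]$. By Stirling's formula, the right side is at most $s^CF_w(s)e^{-2e^{y/2}}$. This proves (B).

### 6.3 Small drift and the stationary case

Let $0\le w<w_*$. By (21), $|\mathcal G_w-\mathcal G_{w_*}|\le C$ for $y\le Y$. Monotonicity in the initial condition gives $F_0\le F_w\le F_{w_*}$. It therefore suffices to prove $F_0(s)\ge\frac13F_{w_*}(s)$.

Let $\Lambda=s^{N+3}$. Let $\mathcal R$ be the contribution to $e^{H_0}$ from the initial data on $|x|>\Lambda$. By linearity of the stochastic heat equation,
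$$e^{H_0}\le e^{w_*\Lambda}e^{H_{w_*}}+\mathcal R,\qquad\mathbb E\mathcal R=e^{t/12}\int_{|x|>\Lambda}\frac{e^{|x|/2-x^2/4t}}{\sqrt{4\pi t}}\,dx\le2e^{t/12-\Lambda^2/8t}.$$
Put $\epsilon=s^{-N}$, so that $w_*\Lambda=\epsilon/s$. If $H_{w_*}\le-s-\epsilon$ and $\mathcal R\le e^{-2s}$, then $H_0\le-s$. Markov's inequality thus gives
$$F_0(s)\ge F_{w_*}(s+\epsilon)-e^{-s^{2N}} .$$
By log-concavity and (22), $F_{w_*}(s+\epsilon)\ge F_{w_*}(s)^{1-\epsilon}F_{w_*}(s+1)^\epsilon\ge F_{w_*}(s)/e$. The subtracted term is negligible, again by (22). This proves the Theorem. ∎

## 7. Conclusion

We have determined the left tail for the Brownian and stationary initial conditions up to a polynomial factor, from the scale of typical fluctuations to arbitrary depth. The leading term agrees with the droplet one, as predicted in [1]. The corrections come from two sources. The Gamma factor in the kernel produces $\Psi_w$ and the constant $4/\pi$, and the two auxiliary Gamma variables produce the term $2n\log(n/e)$.

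The polynomial prefactor remains open. So does the case of unequal drifts on the two half-lines, for which $U$ is no longer unitary.

## Appendix I: trace estimates

The operator $U$ is convolution by the oscillatory integral $\mathcal A(x)=\frac1{2\pi}\int e^{i\theta(k)+ikx}dk$. Wherever $\Omega+x\ge\epsilon'(1+k^2+|x|)$, each integration by parts gains a factor $(1+k^2+|x|)^{-1}$. This condition holds for all $k$ when $x$ is large and positive. For the remaining $x$, it holds when $|k|\ge C(1+|x|)^{1/2}$.

Hence $\mathcal A$ and its derivatives decay faster than any power at $+\infty$, and grow at most polynomially at $-\infty$. It follows that $\sigma(x)\mathcal A(x-y)$, for $y<0$, is the restriction of a Schwartz function on $\mathbb R^2$. So $\sigma UP$ is trace class.

These bounds depend only on the constants in the definition of $\Omega$. Locally uniform convergence of $\Omega$ therefore gives convergence of the kernels in Schwartz space, and so in trace norm. The same bounds with an extra amplitude $\eta$ or $\eta^2$ give the differentiability used in Section 3.

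For (9), note first that $v(A-P)$ is trace class, since $v(k)$ and $(A-P)(x)$ both decay rapidly [20]. Its trace is zero, because $A-P$ is odd. Next,
$$v(P-K)=\big([v,P]U+[P,vU]\big)U^* .$$
Both commutators consist of Hankel operators with Schwartz symbols, so they are trace class. In momentum space, $v(P-K)$ has the continuous kernel
$$v(k)\,\frac{i\,(1-e^{i\theta(k)-i\theta(k')})}{2\pi(k-k')} .$$
Its diagonal is $v\Omega/2\pi$, which gives (9).

## Appendix II: solution of the obstacle problem

We prove Lemma 3. The map $J$ is, up to scaling, the one introduced by Claeys and Wang [21] for a matrix model with equispaced source.

**The curve.** Write $u=u_1+iu_2$ with $u_2>0$. The condition $\mathrm{Im}\,J(u)=0$ is equivalent to
$$0<u_2<\tfrac12,\qquad u_1^2=X(u_2):=c^2-u_2^2+2cu_2\cot2\pi u_2.\tag{23}$$
The function $X$ decreases strictly from $b^2$ to $-\infty$. So (23) is an arc from $-b$ to $b$, on which $|u|\le b$. The derivative $J'=(u^2-b^2)/(u^2-c^2)$ vanishes only at $\pm b$, so $J$ maps this arc bijectively onto $(-a,a)$. Let $\gamma$ be the closed counterclockwise curve formed by the arc and its conjugate.

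**Part (a).** We have $\partial_cu=-u/(\pi(u^2-b^2))$ at fixed $k$. Differentiation then gives
$$\varphi_z=2u_2\big(b^2-u_1^2+\tfrac13u_2^2\big),\qquad\varphi_z'=-2\,\mathrm{Im}\,u^2,\qquad\partial_z\varphi_z=2u_2.\tag{24}$$
Together with $b^2\le z$, these give the first three bounds. They also show that $\varphi_z'$ is Hölder continuous on $\mathbb R$.

Since $k=u_1+\frac1{2\pi}\log\left|\frac{u+c}{u-c}\right|$, we have $|u_1|\le|k|$. If $|k|\le c-1$, then $|u|\le c$, so $u_2\ge\frac14$ by (23). The lower bound on $\varphi_z$ follows from (24). The bound on $a$ follows from $\frac{b+c}{b-c}\le4+4\pi c$.

**Part (b).** Since $m=\frac12|x|+\frac x2\coth\frac x2$, we have $M\varphi_z=\mathrm{Re}(\mathcal C_1+\mathcal C_2)(k+i0)$, where
$$\mathcal C_1(k)=\frac1{2\pi}\int\frac{\varphi_z'(k')}{k-k'}dk',\qquad\mathcal C_2(k)=\frac12\int\varphi_z'(k')\coth\pi(k-k')\,dk'.$$
By (24), for any continuous $g$,
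$$\int\varphi_z'\,g\,dk=-i\oint_\gamma u^2g(J(u))J'(u)\,du.\tag{25}$$

Let $k\notin[-a,a]$ with $|\mathrm{Im}\,k|<\frac12$. The functions $J-k$ and $e^{2\pi J}-e^{2\pi k}$ have winding number zero along $\gamma$. The first has one pole outside $\gamma$, at infinity, and hence one zero $u_{\rm out}$ outside. The second is meromorphic inside $\gamma$ with one pole, at $c$, and hence has one zero $u_{\rm in}$ inside.

Evaluate (25) by residues, at $u_{\rm out}$ and $\infty$ for $\mathcal C_1$, and at $u_{\rm in}$ and $\pm c$ for $\mathcal C_2$. This gives
$$\mathcal C_1=u_{\rm out}^2-k^2+\frac{2c}\pi,\qquad\mathcal C_2=c^2-u_{\rm in}^2 .$$
Hence $M\varphi_z+k^2-z=\mathrm{Re}(u_{\rm out}^2-u_{\rm in}^2)$.

As $k$ approaches $(-a,a)$ from above, $u_{\rm out}\to u(k)$ and $u_{\rm in}\to\overline{u(k)}$, so this expression vanishes. For $k>a$ we have $c<u_{\rm in}<b<u_{\rm out}$. Moreover $u_{\rm out}-b\ge k-a$, because $J(u)-u$ decreases on $(c,\infty)$. This proves (b) for $k>a$, and the case $k<-a$ follows by symmetry.

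**Part (c).** Apply (25) with $g(k)=-k$ and integrate by parts. This shows that $\langle\varphi_z,1\rangle$ is the coefficient of $u^{-2}$ in the expansion of $J^2$ at infinity. That coefficient is $\frac{2c^3}{3\pi}+\frac{c^2}{\pi^2}=\Phi'(z)$.

By (b), $\varphi_z$ maximizes the concave functional $\langle v,z-k^2\rangle-\frac12\langle v,Mv\rangle$ over $v\ge0$. The maximum therefore has $z$-derivative $\langle\varphi_z,1\rangle=\Phi'(z)$. It tends to zero as $z\to0$, so it equals $\Phi(z)$. ∎

## Appendix III: calculation of the expansions (2) and (3)

By (A) and (B), we may minimize $\mathcal G_w$ over $0\le y\le Y$. Here $z=s/t$, and $\delta=t(z(y)-z)=y-\log(1+z(y))$ is $O(\log s)$.

**Large time.** By Lemma 3(a), $\Psi_w$ is locally Lipschitz in $z$. Taylor expansion gives
$$\mathcal G_w(y)=-t^2\Phi(z)+t\Psi_w(z)-ny+2e^{y/2}+O(\log^2t).$$
The explicit part is minimal at $y=2\log n$, which gives (2).

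**Large $z$ behavior of $\Psi_w$.** By (24), $\Psi_w'=\frac1\pi\int u_2(k)\,2\,\mathrm{Re}\,\psi(w+ik)\,dk$, where $u_2=0$ outside $[-a,a]$. Write $2\,\mathrm{Re}\,\psi(w+ik)=\log k^2+e_w(k)$, and let $\mu=u_2(0)$. By (23), $\mu=\frac12-\frac1{2\pi c}+O(c^{-2})$.

Comparing jumps across $[-a,a]$ shows that $\frac1\pi\int\frac{u_2(k')}{k-k'}dk'=k-u_{\rm out}$. Integrating in $k$, with $u=u_{\rm out}$,
$$\frac1\pi\int u_2(k')\log(k-k')\,dk'=\tfrac12(k-u)^2+u(k-u)+\frac c{2\pi}\log(u^2-c^2)-\frac c\pi .$$
At $k=i0$ we have $u=i\mu$, so
$$\frac1\pi\int u_2\log k^2\,dk=\mu^2+\frac c\pi\log(c^2+\mu^2)-\frac{2c}\pi .$$

Stirling's formula gives $\int e_w=2\pi(w-\frac12)$ and $e_w=(w^2-w+\frac16)k^{-2}+O(k^{-4})$. Also $|e_w|\le Ck^{-2}$ for all $k\neq0$, uniformly in $0<w\le w_0$.

From (23), $\frac12-u_2\le C/(c-|k|)$ for $|k|\le c-1$. For $|k|\le c/2$ this implies $|X'|\ge c^3/C$ between $u_2(k)$ and $\mu$, and so $0\le\mu-u_2\le Ck^2/c^3$. Since $a-c=O(\log c)$,
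$$\int u_2e_w=\mu\int_{|k|\le c}e_w+O(c^{-2}\log c).$$
Adding the two contributions,
$$\Psi_w'=\frac{2c}\pi(\log c-1)+w-\frac14-\frac{w^2-\frac1{12}}{\pi c}+O(c^{-2}\log c).\tag{26}$$
The error is uniform in $w$, so the integrated form of (26) also holds at $w=0$. Integration with $dz=2(c+1/\pi)\,dc$ gives
$$\Psi_w=2\Phi'\log c-\frac{16c^3}{9\pi}-\frac{3c^2}{\pi^2}+\Big(w-\frac14\Big)z-\frac{2c}\pi\Big(w^2-\frac1{12}\Big)+O(\log^2c).\tag{27}$$

**Fixed time.** Now $\delta=y-2\log c+O(1/c)$. Taylor expansion, with $\Phi''=c/\pi$ and (26), gives
$$\mathcal G_w(y)=-t^2\Phi(z)+t\Psi_w(z)-ny+2e^{y/2}-\frac c{2\pi}\Big[(y-2\log c+2)^2+4\Big]-\frac\pi6c+O(\log s).$$
Since $n$ is of order $c^3$, the minimum of the explicit part differs from its value at $y=2\log n$ by $O(c^2\log^2s/n)=o(1)$. Substituting (27) gives (3).
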